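\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Md}{\mathcal{M}_{\mathrm{dy}}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Fractional maximal operators]{A short proof of the Ba\~nuelos--Os\k{e}kowski inequality for fractional maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ba\~nuelos and Os\k{e}kowski used a Bellman function of four variables to obtain an explicit weighted $L^p\to L^q$ bound for the fractional maximal operator on $\R^d$. We derive their bound from two applications of H\"older's inequality and a greedy selection from a finite family of cubes. The argument handles dyadic and arbitrary cubes at the same time, uses no maximal theorem, and lowers the factor $12^d$ to $3^{d-\alpha}$. We also give an elementary proof of their explicit ``$A_{p-\varepsilon}$ theorem''.
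\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the norm of the fractional maximal operator between weighted Lebesgue spaces. We begin with the notation and the earlier results. For $0\le\alpha<d$ and a locally integrable function $\varphi$ on $\R^d$, set
$$ \M^\alpha\varphi(x)=\sup_{Q\ni x}|Q|^{\frac{\alpha}{d}-1}\int_Q|\varphi|, $$
where $Q$ runs over the cubes with sides parallel to the axes. We take cubes to be half-open, which does not change the supremum. If only dyadic cubes are allowed, the operator is denoted by $\Md^\alpha$. A weight is a positive locally integrable function $w$. We write $w(E)=\int_Ew$ and $\av{w}_Q=w(Q)/|Q|$, and for $1<r<\infty$ we say that $w\in A_r$ when
$$ [w]_{A_r}=\sup_Q\,\av{w}_Q\av{w^{-1/(r-1)}}_Q^{\,r-1} $$
is finite. By Jensen's inequality, $[w]_{A_r}$ is at least $1$ and is nonincreasing in $r$. Throughout, $1<p\le q<\infty$ satisfy $\frac1q=\frac1p-\frac{\alpha}{d}$, a prime denotes the conjugate exponent, and
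$$ a=\frac{\alpha}{d},\qquad \beta=\frac{q}{p'}+1=(1-a)q. $$

Muckenhoupt \cite{M}, for $\alpha=0$, and Muckenhoupt and Wheeden \cite{MW}, for $\alpha>0$, showed that $\M^\alpha$ maps $L^p(w^{p/q})$ into $L^q(w)$ exactly when $w\in A_\beta$. The optimal power of the characteristic was found by Buckley \cite{Bu} in the first case and by Lacey, Moen, P\'erez and Torres \cite{L} in the second:
\begin{equation}\label{sharp}
\|\M^\alpha\varphi\|_{L^q(w)}\le C_{p,\alpha,d}\,[w]_{A_\beta}^{(1-a)p'/q}\|\varphi\|_{L^p(w^{p/q})}.
\end{equation}
Ba\~nuelos and Os\k{e}kowski \cite{BO} then refined \eqref{sharp} to an explicit bound involving the characteristics $[w]_{A_r}$ with $r<\beta$. Our aim is to give a short proof of their result, which we state with a smaller constant.

\begin{theorem}\label{main}
For $1<r<\beta$, let
$$ s=q-\frac{rq^2}{(r-1)(q-p)+pq}. $$
Then every $w\in A_\beta$ and every locally integrable $\varphi$ satisfy
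\begin{equation}\label{mainin}
\|\M^\alpha\varphi\|_{L^q(w)}\le 3^{d-\alpha}\inf_{1<r<\beta}\Big(\frac qs\,[w]_{A_r}\Big)^{1/(q-s)}\|\varphi\|_{L^p(w^{p/q})}.
\end{equation}
For $\Md^\alpha$, the same inequality holds without the factor $3^{d-\alpha}$.
\end{theorem}

The first assertion is \cite[Theorem 1.1]{BO}, where $12^d$ stands in place of $3^{d-\alpha}$. The second is \cite[Theorem 1.3]{BO}. To pass from \eqref{mainin} to \eqref{sharp}, one needs a value of $r$ for which $[w]_{A_r}$ is under control. This is supplied by \cite[Theorem 1.2]{BO}, which we also reprove. It plays no part in the proof of Theorem \ref{main}.

\begin{theorem}\label{open}
Let $1<\beta<\infty$ and $w\in A_\beta$. Put
$$ u=[w]_{A_\beta}^{1/(\beta-1)},\qquad L=2^{\beta'd}\beta^{\beta'}u,\qquad r=\frac{\beta(1+L)}{\beta+L}\in(1,\beta). $$
Then $[w]_{A_r}\le(4u)^{r-1}$. In particular, $[w]_{A_r}\le 2^{rd+r}[w]_{A_\beta}^{(r-1)/(\beta-1)}$.
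\end{theorem}

Let us describe the method and its sources. The proof in \cite{BO} builds a Bellman function that depends on $\varphi$, checks its monotonicity and majorization properties, runs an induction over dyadic generations, and finally compares $\M^\alpha$ with its dyadic version. We work directly with the level sets of $\M^\alpha\varphi$ and establish the following estimate, whose exponents are easier to handle.

\begin{theorem}\label{strong}
Let $1<r<\beta$ and $w\in A_r$. Then every locally integrable $\varphi$ satisfies
\begin{equation}\label{strongin}
\|\M^\alpha\varphi\|_{L^q(w)}\le 3^{d-\alpha}\Big(\frac{\beta}{\beta-r}\,[w]_{A_r}\Big)^{(1-a)/r}\|\varphi\|_{L^p(w^{p/q})}.
\end{equation}
For $\Md^\alpha$, the same inequality holds without the factor $3^{d-\alpha}$.
\end{theorem}

Theorem \ref{main} follows by a change of the parameter $r$. The bound \eqref{sharp} follows by taking $r$ from Theorem \ref{open}. Indeed, for that choice $\beta/(\beta-r)=(\beta+L)/(\beta-1)\le Cu$ and $[w]_{A_r}\le(Cu)^{r-1}$, where $C\ge4$ depends only on $\beta$ and $d$. So the constant in \eqref{strongin} is at most $3^{d-\alpha}(Cu)^{1-a}$, and $u^{1-a}=[w]_{A_\beta}^{(1-a)p'/q}$.

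Each device used below has appeared before. The factorization \eqref{factor} underlies the Hedberg-type pointwise bound of $\M^\alpha$ by $\M^0$ due to Gorosito, Pradolini and Salinas \cite{GPS1,GPS2}; see also Pradolini \cite{P}. For $\alpha=0$, the dyadic case of Theorem \ref{strong} is the inequality of Izumisawa and Kazamaki \cite{IK}, whose proof by H\"older's and Doob's inequalities is recalled in \cite[Section 4]{BO}. These two results are the closest to ours. Combining them yields the dyadic case of Theorem \ref{strong} for all $\alpha$, although we have not seen this recorded, nor the fact that it implies the bound of \cite{BO}. That route still requires Doob's theorem, and then a transfer from dyadic to arbitrary cubes. We avoid both by applying the $A_r$ condition on the tripled cubes of a Vitali selection, as in the classical weak-type estimate (see \cite{Bu,HPR}), while keeping the integral on the level set. The integration that ends the proof of Doob's inequality \cite{Do} can then be carried out on $\M^\alpha\varphi$ itself.

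Section 2 contains the entire proof of Theorems \ref{main} and \ref{strong}. Theorem \ref{open} is proved in Section 3. In Section 4 we record two variants of the argument, one with a smaller exponent and one for martingales.

\section{Proof of Theorems \ref{main} and \ref{strong}}

Fix $1<r<\beta$ and $w\in A_r$. Let $\kappa=3$ in the case of $\M^\alpha$. In the case of $\Md^\alpha$, let $\kappa=1$ and let ``cube'' mean ``dyadic cube''. We write $\kappa Q$ for the concentric dilate of $Q$, and put
$$ m=\frac{r}{1-a}\in(1,q),\qquad \sigma=w^{-1/(r-1)},\qquad K=\kappa^{dr}[w]_{A_r}. $$
We may assume that $\varphi\ge0$ and $\|\varphi\|_{L^p(w^{p/q})}=1$. Since $p/q=1-ap$ and $q/p=1+aq$, the function $g=(\varphi w^{-a})^{p/q}$ satisfies $g^qw=\varphi^pw^{p/q}$ and
\begin{equation}\label{factor}
\varphi=g\,(g^qw)^a,\qquad \int_{\R^d}g^qw\le1.
\end{equation}
For a finite nonempty family $\mathcal F$ of cubes, define
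$$ F=\max_{Q\in\mathcal F}\lambda_Q\mathbf 1_Q,\qquad\text{where}\quad \lambda_Q=|Q|^{a-1}\int_Q\varphi. $$

\begin{lemma}\label{level}
For every $\lambda>0$,
$$ \lambda^m\,w(\{F>\lambda\})\le K\int_{\{F>\lambda\}}g^mw. $$
\end{lemma}

\begin{proof}
By \eqref{factor}, we have $\varphi=(g^mw)^{1/m}\,\sigma^{(r-1)/m}\,(g^qw)^a$, and the three exponents add up to $1$. For any cube $Q$, H\"older's inequality therefore gives
$$ \lambda_Q^m=|Q|^{-r}\Big(\int_Q\varphi\Big)^m\le|Q|^{-r}\sigma(Q)^{r-1}\int_Qg^mw. $$
The $A_r$ condition on $\kappa Q$ implies $w(\kappa Q)\,\sigma(Q)^{r-1}\le K|Q|^r$. Hence
\begin{equation}\label{cube}
\lambda_Q^m\,w(\kappa Q)\le K\int_Qg^mw.
\end{equation}

The set $\{F>\lambda\}$ is the union of the cubes $Q\in\mathcal F$ with $\lambda_Q>\lambda$. Go through these cubes from the largest to the smallest, and keep each one that is disjoint from all those already kept. Call the kept cubes $Q_j$. A discarded cube meets some $Q_j$ of at least its own size, so it lies in $3Q_j$, and even in $Q_j$ if the cubes are dyadic. Thus the cubes $\kappa Q_j$ cover $\{F>\lambda\}$, while the $Q_j$ are disjoint subsets of it. By \eqref{cube},
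\[ \lambda^m\,w(\{F>\lambda\})\le\sum_j\lambda_{Q_j}^m\,w(\kappa Q_j)\le K\int_{\{F>\lambda\}}g^mw.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Multiply the inequality of Lemma \ref{level} by $q\lambda^{q-m-1}$ and integrate over $\lambda>0$. By Fubini's theorem, H\"older's inequality and \eqref{factor},
$$ \int F^qw\le\frac{Kq}{q-m}\int F^{q-m}g^mw\le\frac{Kq}{q-m}\Big(\int F^qw\Big)^{1-m/q}. $$
The integral $\int F^qw$ is finite, because $F$ is bounded and has bounded support. Consequently,
$$ \|F\|_{L^q(w)}\le\Big(\frac{Kq}{q-m}\Big)^{1/m}=\kappa^{d-\alpha}\Big(\frac{\beta}{\beta-r}\,[w]_{A_r}\Big)^{(1-a)/r}. $$
Now let $\mathcal F$ increase to the countable family of all cubes with rational vertices, or of all dyadic cubes. Then $F$ increases to $\M^\alpha\varphi$, or to $\Md^\alpha\varphi$, and the monotone convergence theorem completes the proof.
\end{proof}

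\begin{proof}[Proof of Theorem \ref{main}]
Take $r\in(1,\beta)$ with $[w]_{A_r}<\infty$, and put $\rho=(1-a)(q-s)$. Since $q-p=apq$ and $(1-a)q/p=1-a+a\beta$, we have
$$ \rho=r\,\frac{1-a+a\beta}{1-a+ar}\ge r,\qquad \beta-\rho=\frac{(1-a)(\beta-r)}{1-a+ar}>0. $$
So $[w]_{A_\rho}\le[w]_{A_r}$, and Theorem \ref{strong} applies with $\rho$ in place of $r$. As $(1-a)/\rho=1/(q-s)$ and $\beta/(\beta-\rho)=q/s$, both assertions follow.
\end{proof}

\section{Proof of Theorem \ref{open}}

We prove a reverse H\"older inequality by an absorption argument, following the scheme of Hyt\"onen, P\'erez and Rela \cite[Section 2]{HPR}. The two estimates in that scheme have to be sharpened to reach the stated value of $r$. In this section,
$$ c=[w]_{A_\beta},\qquad \sigma=w^{-1/(\beta-1)},\qquad A=(\beta c)^{1/(\beta-1)},\qquad \varepsilon=\frac{\beta}{L}=\frac{2^{-\beta'd}}{A}. $$
Note that $2^dA\varepsilon\le1$ and $r-1=(\beta-1)/(1+\varepsilon)$.

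Fix a cube $Q$ and split it into $2^{kd}$ congruent subcubes, which we call the cubes of generation $k$. Let $\sigma_k$ be the function equal to $\av{\sigma}_R$ on each cube $R$ of generation $k$, and let $N_k=\max(\sigma_0,\dots,\sigma_k)$. For a fixed $n$, we compare the finite positive numbers
$$ I=\av{N_n^\varepsilon\sigma}_Q,\qquad J=\av{N_n^{1+\varepsilon}}_Q. $$
The first comparison adapts the usual $L^p$ estimate for the minimal operator of Cruz-Uribe and Neugebauer \cite{CN}.

\begin{lemma}\label{JI}
We have $J\le AI$.
\end{lemma}

\begin{proof}
For $\lambda>0$, the set $\{N_n>\lambda\}\subset Q$ is a disjoint union of cubes $R$ with $\av{\sigma}_R>\lambda$. On each of them, the $A_\beta$ condition gives $\lambda^{\beta-1}w(R)\le c|R|$. Hence
$$ \lambda^{\beta-1}w(\{N_n>\lambda\})\le c\,|\{N_n>\lambda\}|. $$
Multiplying by $\lambda^\varepsilon$ and integrating, we get $\av{N_n^{\beta+\varepsilon}w}_Q\le\frac{\beta+\varepsilon}{1+\varepsilon}\,cJ\le\beta cJ$. Since $N_n^{1+\varepsilon}=(N_n^{\beta+\varepsilon}w)^{1/\beta}(N_n^\varepsilon\sigma)^{1/\beta'}$, H\"older's inequality yields $J\le(\beta cJ)^{1/\beta}I^{1/\beta'}$. This is the claim.
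\end{proof}

\begin{lemma}\label{IJ}
We have $I\le\av{\sigma}_Q^{1+\varepsilon}+2^d\varepsilon(\log2)J$.
\end{lemma}

\begin{proof}
Put $b=2^d\log2$. For $1\le t\le2^d$ we have $t\log t\le b(t-1)$, because the left side is convex and the inequality holds at both endpoints. Together with $t^\varepsilon-1\le\varepsilon t^\varepsilon\log t$, this gives
$$ t(t^\varepsilon-1)\le b\varepsilon\,t^\varepsilon(t-1)\le b\varepsilon\,(t^{1+\varepsilon}-1). $$
As $\sigma_k\le2^d\sigma_{k-1}$, we may take $t=N_k/N_{k-1}$. The function $N_k^\varepsilon-N_{k-1}^\varepsilon$ is constant on each cube of generation $k$, and it vanishes unless $\sigma_k=N_k$. Therefore
$$ \av{(N_k^\varepsilon-N_{k-1}^\varepsilon)\sigma}_Q=\av{(N_k^\varepsilon-N_{k-1}^\varepsilon)N_k}_Q\le b\varepsilon\,\av{N_k^{1+\varepsilon}-N_{k-1}^{1+\varepsilon}}_Q. $$
Summing over $k=1,\dots,n$ and using $N_0=\av{\sigma}_Q$, we obtain the assertion.
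\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
The two lemmas and the bound $2^dA\varepsilon\le1$ show that $(1-\log2)I\le\av{\sigma}_Q^{1+\varepsilon}$. By Lebesgue's differentiation theorem, $N_n$ increases to a limit that is at least $\sigma$ almost everywhere on $Q$. Hence $(1-\log2)\av{\sigma^{1+\varepsilon}}_Q\le\av{\sigma}_Q^{1+\varepsilon}$. Since $\sigma^{1+\varepsilon}=w^{-1/(r-1)}$, it follows that
$$ \av{w}_Q^{1/(r-1)}\av{w^{-1/(r-1)}}_Q\le\frac{\big(\av{w}_Q^{1/(\beta-1)}\av{\sigma}_Q\big)^{1+\varepsilon}}{1-\log2}\le\frac{u^{1+\varepsilon}}{1-\log2}. $$
Finally, $u\ge1$ and $\varepsilon\le1/(2u)$, so $u^\varepsilon\le e^{1/(2e)}<1.21<4(1-\log2)$. The right side above is thus at most $4u$, for every cube $Q$.
\end{proof}

\begin{remark}
In the 2013 preprint \cite{BO}, the proof of this theorem evaluates $1-\frac{\beta-r}{\beta(r-1)}L$ as $1/2$. For the stated $r$ this quantity is $0$; it becomes $1/2$ if $L$ is doubled in the definition of $r$. The argument above shows that the theorem is nevertheless true as stated there.
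\end{remark}

\section{A smaller exponent and a version for martingales}

At the price of a factor $2$, the exponent $(1-a)/r$ in \eqref{strongin} can be lowered to $1/q$. It suffices to combine Lemma \ref{level} with the Marcinkiewicz truncation, as is done for $\alpha=0$ in \cite{Bu,HPR}.

\begin{theorem}
Under the assumptions of Theorem \ref{strong},
$$ \|\M^\alpha\varphi\|_{L^q(w)}\le2\Big(\frac{3^{dr}\beta}{\beta-r}\,[w]_{A_r}\Big)^{1/q}\|\varphi\|_{L^p(w^{p/q})}. $$
\end{theorem}

\begin{proof}
We use the notation and normalization of Section 2, with $\kappa=3$. For $\lambda>0$, let $F_\lambda$ be defined like $F$, but with $\varphi\mathbf 1_{\{g>\lambda\}}$ in place of $\varphi$. By \eqref{factor} and H\"older's inequality,
$$ \int_{Q\cap\{g\le\lambda\}}\varphi\le\lambda\int_Q(g^qw)^a\le\lambda|Q|^{1-a}, $$
so $F\le F_\lambda+\lambda$. The proof of Lemma \ref{level} uses only the relations \eqref{factor} between $\varphi$ and $g$, and these persist when both functions are multiplied by $\mathbf 1_{\{g>\lambda\}}$. Hence
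$$ \lambda^m\,w(\{F>2\lambda\})\le\lambda^m\,w(\{F_\lambda>\lambda\})\le K\int_{\{g>\lambda\}}g^mw. $$
Multiplying by $q\lambda^{q-m-1}$ and integrating gives $\int(F/2)^qw\le Kq/(q-m)$. We conclude by letting $\mathcal F$ increase as before.
\end{proof}

We close with the probabilistic setting. When $\kappa=1$, the proof of Theorem \ref{strong} uses only that the cubes form a countable family in which any two members are nested or disjoint. It therefore applies to the atoms of a filtration $(\mathcal G_n)_{n\ge0}$ in which each $\mathcal G_n$ is generated by a countable partition into sets of positive probability. One replaces $|Q|$ by $\mathbb P(Q)$, computes $[w]_{A_r}$ over the atoms, and takes for the $Q_j$ in Lemma \ref{level} the members that are maximal under inclusion. The outcome is \eqref{strongin}, without the factor $3^{d-\alpha}$, for the operator
$$ X\mapsto\sup_Q\,\mathbb P(Q)^{a-1}\,\mathbb E\big[|X|\mathbf 1_Q\big]\,\mathbf 1_Q, $$
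with no regularity assumption on the filtration. For $a=0$ this is the weighted Doob inequality of \cite{IK} for such filtrations.

\begin{thebibliography}{99}

\bibitem{BO} R. Ba\~nuelos and A. Os\k{e}kowski, \emph{Weighted norm inequalities for fractional maximal operators--a Bellman function approach}, arXiv:1311.6025 (2013).

\bibitem{Bu} S. M. Buckley, \emph{Estimates for operator norms on weighted spaces and reverse Jensen inequalities}, Trans. Amer. Math. Soc. \textbf{340} (1993), 253--272.

\bibitem{CN} D. Cruz-Uribe and C. J. Neugebauer, \emph{The structure of the reverse H\"older classes}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2941--2960.

\bibitem{Do} J. L. Doob, \emph{Stochastic Processes}, Wiley, New York, 1953.

\bibitem{GPS1} O. Gorosito, G. Pradolini and O. Salinas, \emph{Boundedness of fractional operators in weighted variable exponent spaces with non doubling measures}, Czechoslovak Math. J. \textbf{60} (2010), 1007--1023.

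\bibitem{GPS2} O. Gorosito, G. Pradolini and O. Salinas, \emph{Boundedness of the fractional maximal operator on variable exponent Lebesgue spaces: a short proof}, arXiv:0908.1421.

\bibitem{HPR} T. Hyt\"onen, C. P\'erez and E. Rela, \emph{Sharp reverse H\"older property for $A_\infty$ weights on spaces of homogeneous type}, J. Funct. Anal. \textbf{263} (2012), 3883--3899; arXiv:1207.2394.

\bibitem{IK} M. Izumisawa and N. Kazamaki, \emph{Weighted norm inequalities for martingales}, T\^ohoku Math. J. \textbf{29} (1977), 115--124.

\bibitem{L} M. T. Lacey, K. Moen, C. P\'erez and R. H. Torres, \emph{Sharp weighted bounds for fractional integral operators}, J. Funct. Anal. \textbf{259} (2010), 1073--1097; arXiv:0905.3839.

\bibitem{M} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{MW} B. Muckenhoupt and R. L. Wheeden, \emph{Weighted norm inequalities for fractional integrals}, Trans. Amer. Math. Soc. \textbf{192} (1974), 261--274.

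\bibitem{P} G. Pradolini, \emph{Weighted inequalities and pointwise estimates for the multilinear fractional integral and maximal operators}, arXiv:0907.5210.

\end{thebibliography}

\end{document}
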